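\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}

\title{Absolute convergence of monomial expansions\\ in three and more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A family $(\lambda_\alpha)$ is an $\ell_1$-multiplier of $H_\infty(\D^d)$ if $\sum|\lambda_\alpha\hat f(\alpha)|<\infty$ for every bounded holomorphic function $f$ on the polydisc. By theorems of Paley and Kislyakov, for $d=1$ and $d=2$ these are exactly the square summable families. For $d\ge3$ the known estimate is $\sum_{\alpha\in[0,N]^d}|\lambda_\alpha|^2=O(\log N)$. We prove that on the tridisc $\log N$ can be replaced by $(\log N)^\varepsilon$, and that every multiplier belongs to $\ell_{2+\varepsilon}$, for each $\varepsilon>0$. In arbitrary dimension we show that every $\ell_q$-family, $q<2$, on a product of lacunary sets consists of Taylor coefficients of a function in the polydisc algebra. Both results come from an inequality which holds uniformly over all representing measures of the origin. The endpoint $\varepsilon=0$ is not reached.
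\end{abstract}

\section{Introduction}

Bohr \cite{Bo13} and Bohnenblust and Hille \cite{BoHi31} asked at which points the monomial expansions of all bounded holomorphic functions in infinitely many variables converge absolutely. The set of these points is denoted by $\mon H_\infty(\D^\infty)$, and their work leads to
\begin{equation}\label{BBH}
\ell_2\cap\D^\infty\subseteq\mon H_\infty(\D^\infty)\subseteq\bigcap_{\varepsilon>0}\ell_{2+\varepsilon}.
\end{equation}
Defant, Frerick, Maestre and Sevilla-Peris \cite{DFMS} found that membership is governed by
\[
\limsup_n\frac1{\log n}\sum_{j\le n}z_j^{*2},
\]
where $z^*$ is the decreasing rearrangement of $z$. Together with Bayart \cite{BDFMS} they then identified the critical value as $1$.

These are results about multipliers. For $d\in\N\cup\{\infty\}$ let $\fM_d$ be the space of all families $\lambda=(\lambda_\alpha)$ for which
\[
\|\lambda\|_{\fM}=\sup\Big\{\sum_\alpha|\lambda_\alpha\hat f(\alpha)|\colon f\in H_\infty(\D^d),\ \|f\|_\infty\le1\Big\}<\infty .
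\]
By the closed graph theorem it is enough that each of these sums be finite. A point $z$ is a point of monomial convergence when $(z^\alpha)\in\fM_\infty$. The Cauchy--Schwarz inequality gives $\ell_2\subseteq\fM_d$. One of the messages of \cite{DFMS} is that in infinitely many variables boundedness forces more than this, even for multipliers of the form $(z^\alpha)$. For general multipliers the gap is much wider: every bounded family supported by the multi-indices of order one lies in $\fM_\infty$.

It is natural to ask whether anything of this kind happens in finitely many variables. Paley \cite{Pa32} proved that $\fM_1=\ell_2$, and Kislyakov \cite{Ki81} that $\fM_2=\ell_2$. For arbitrary finite $d$ Kislyakov obtained
\begin{equation}\label{Kis}
\sum_{\alpha\in[0,N]^d}|\lambda_\alpha|^2\le C_d\,\log N\,\|\lambda\|_{\fM}^2 ,
\end{equation}
which reflects the Kahane--Salem--Zygmund inequality. We refer to \cite{DMP} for this circle of results and its connection with monomial convergence. As far as we know, \eqref{Kis} has remained the best general estimate for $d\ge3$. By itself it does not place $\lambda$ in any $\ell_p$ with $p<\infty$.

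The same boundary between two and three variables appears in the interpolation of lacunary coefficients. Every $\ell_2$-sequence on a lacunary set is a sequence of Taylor coefficients of a function in the disc algebra (see \cite{Fo74}), and the bidisc is accessible through the methods of Bourgain \cite{Bou84} and of Kislyakov and Xu \cite{KiXu96}. The reason for the boundary is roughly the following. An analytic function can be truncated in one variable by an outer function, and in a second one by a stopping time or a Calder\'on--Zygmund decomposition. Neither device can be used twice.

We now summarize our results. The main one is Theorem~\ref{tridisc}, which gives for the tridisc the counterpart of \eqref{BBH},
\begin{equation}\label{main}
\ell_2\subseteq\fM_3\subseteq\bigcap_{\varepsilon>0}\ell_{2+\varepsilon},
\end{equation}
and replaces $\log N$ in \eqref{Kis} by $(\log N)^\varepsilon$. In particular, for \emph{every} set $\Gamma\subseteq\N_0^3$ with $n$ elements there is an $f$ in the unit ball of $H_\infty(\D^3)$ with
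\[
\sum_{\alpha\in\Gamma}|\hat f(\alpha)|\ge c_\varepsilon\,n^{\frac12-\varepsilon}.
\]
The exponent $\frac12$ is optimal. Theorem~\ref{lacunary} holds in every dimension. If $\Lambda$ is a product of $d$ lacunary sets, then
\[
\bigcup_{q<2}\ell_q(\Lambda)\subseteq\big\{\hat f|_\Lambda\colon f\in A(\D^d)\big\}\subseteq\ell_2(\Lambda).
\]
These results do not settle the problem. We prove neither $\fM_3=\ell_2$ nor \eqref{main} for $d\ge4$; see Remark~\ref{open}.

The new tool is Theorem~\ref{thin}. It provides cut-off functions that are holomorphic in several variables at once. By duality, the existence of such cut-offs amounts to estimates that are uniform over all representing measures of the origin, a point of view that goes back to Lumer \cite{Lu71}. The key observation (Lemma~\ref{exclusion}) is that, under a representing measure, two parts of a function whose spectra are incomparable in the order of $\N^d$ are rarely large at the same point. What remains is ordered, and behaves like a martingale. The passage from a majorant to a cut-off of the form $1/(1+G)$, and the smoothing of cut-offs, are standard techniques in the line of \cite{Ki81,Bou84,KiXu96}.

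\bigskip

We close with some notation. From now on $d$ is finite, $A(\D^d)$ is the polydisc algebra, and $\|\cdot\|_p$ refers to the normalized Haar measure $m$ of $\T^d$. The spectrum of a function is the support of its Fourier transform. A probability measure $\nu$ on $\T^d$ is \emph{representing} if $\int f\,d\nu=f(0)$ for all $f\in A(\D^d)$. We write $\cR_d$ for the set of these measures, and
\[
\|F\|_{\cR,p}=\sup_{\nu\in\cR_d}\|F\|_{L_p(\nu)}
\]
for continuous $F$. The set $\cR_d$ contains $m$ and is invariant under rotations. Marginals of representing measures are representing.

For real $M>0$ let $F_M\ge0$ be the Fej\'er kernel, $\hat F_M(j)=(1-|j|/M)_+$, and put $V_M=2F_{2M}-F_M$. Thus $\hat V_M(j)=1$ for $|j|\le M$ and $\hat V_M(j)=0$ for $|j|\ge2M$. For $N\ge1$ let $P_N$ be the Poisson kernel of radius $e^{-1/N}$, and let $J_N=F_M^2/\|F_M\|_2^2$, with $M=\lfloor N/16\rfloor+1$, be the Jackson kernel. It is nonnegative, has mean $1$, and has degree at most $N/8$. Constants $C,c$ may change from line to line. They may depend on the dimension and on the exponents under discussion, but not on the functions or on their degrees.

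\section{Representing measures}

For $l=1,\dots,d$ let $\frac12\le N_{l,1}<\dots<N_{l,n_l}$ satisfy $N_{l,i+1}\ge\rho N_{l,i}$. For each $s\in\prod_l\{1,\dots,n_l\}$ let $w_s\ge0$ be a weight, and let $Z_s$ be a trigonometric polynomial with spectrum in
\[
\prod_{l=1}^d\,[N_{l,s_l},\,8N_{l,s_l}].
\]
We call this a \emph{block system of ratio $\rho$}. A \emph{box} is a product $B=I_1\times\dots\times I_d$ of intervals of indices. It is \emph{thin} if some $I_l$ is a single point. We put
\[
Z_B=\sum_{s\in B}Z_s,\quad w(B)=\sum_{s\in B}w_s,\quad u_l(B)=N_{l,\min I_l},\quad v_l(B)=8N_{l,\max I_l}.
\]
The result of this section says that the thin boxes control all the others.

\begin{theorem}\label{thin}
Let $d\in\N$, $1\le q<2$ and $1\le p<\infty$. There are finite constants $p',\rho,C$, depending only on $d,q,p$, with the following property. If a block system of ratio $\rho$ satisfies
\begin{equation}\label{hyp}
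\|Z_B\|_{\cR,p'}\le w(B)^{1/q}\quad\text{for every thin box }B,
\end{equation}
then $\|Z_B\|_{\cR,p}\le C\,w(B)^{1/q}$ for every box $B$.
\end{theorem}

We need three lemmas. The first two are standard.

\begin{lemma}\label{majorant}
Let $0\in\Sigma\subseteq\Z^d$, let $U$ be a real continuous function on $\T^d$, and let $b\in\mathbb R$. Suppose that $\int U\,d\nu<b$ for every probability measure $\nu$ that annihilates all $z^\alpha$ with $\alpha\in\Sigma\setminus\{0\}$. Then there is a trigonometric polynomial $G$ with spectrum in $\Sigma$ such that $\hat G(0)=b$ and $\re G>U$.
\end{lemma}

\begin{proof}
Otherwise the open convex set of real continuous functions $\phi>U-b$ misses the space of real parts of polynomials with spectrum in $\Sigma\setminus\{0\}$. By the Hahn--Banach theorem there is a nonzero real measure $\nu$ that vanishes on this space and is positive on that set. Then $\nu\ge0$ and $\int(U-b)\,d\nu\ge0$. Normalizing $\nu$ gives a contradiction.
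\end{proof}

\begin{lemma}\label{kernels}
Let $I\subseteq\{1,\dots,d\}$, let $N_l\ge1$ for $l\in I$, and let $P=\bigotimes_{l\in I}P_{N_l}$ and $J=\bigotimes_{l\in I}J_{N_l}$. Let $H$ be a finite sum of functions $|R|^p$, where each $R$ is continuous and is a trigonometric polynomial of degree at most $8N_l$ in $z_l$ for $l\in I$. Put $U=H*P$. Then
\begin{enumerate}
\item[(a)] $H\le CU$;
\item[(b)] $U(z)\le h(u)\,U(zu)$ for $u\in\T^I$, where $h(u)=C\prod_{l\in I}(1+N_l|\arg u_l|)^2\ge1$; moreover $\int hJ\,dm\le C$;
\item[(c)] if $|\phi|\le(1+U)^{-\theta}$ with $0<\theta\le1$, then $|\phi*J|\le C(1+U)^{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|t|\le\pi$ the value $P_N(e^{it})$ is comparable to $N(1+N|t|)^{-2}$. Hence $|V_{8N}|\le CP_N$. Since $V_{8N_l}$ reproduces $R$ in the variable $z_l$, Jensen's inequality gives (a). The same estimate for $P_N$ gives the first part of (b). The second part follows from $J_N(e^{it})\le CN(1+N|t|)^{-4}$. By (b) we have $|\phi(zu)|\le h(u)(1+U(z))^{-\theta}$, which gives (c).
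\end{proof}

Theorem~\ref{thin} is proved by induction on the number of variables in which analyticity is exploited. For a box $B$ and a nonempty set $S\subseteq\{1,\dots,d\}$ define
\begin{gather*}
O(B,S)=\big\{\alpha\in\Z^d\colon\alpha_l\ge8^{-|S|}u_l(B)\text{ for all }l\in S\big\},\\
\Sigma(B,S)=\N_0^d\cup O(B,S).
\end{gather*}
The set $\Sigma(B,S)$ is a semigroup, and two of its elements add up to $0$ only if both are $0$. Let $\cR(B,S)$ be the set of probability measures that annihilate all $z^\alpha$ with $\alpha\in\Sigma(B,S)\setminus\{0\}$. This class is invariant under rotations, and
\begin{equation}\label{classes}
\cR(B,S)\subseteq\cR(B',S)\subseteq\cR_d\quad(B'\subseteq B),\qquad\cR(B,\{1,\dots,d\})=\cR_d .
\end{equation}
We say that a box $Q$ is \emph{above} a box $Q'$ in direction $l$ if its $l$-th interval lies strictly to the right of that of $Q'$.

\begin{lemma}\label{exclusion}
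Let $\rho\ge8^d$, and let $Q,Q'\subseteq B$ be boxes whose intervals in each direction of $S$ are equal or disjoint. Suppose that $Q$ is above $Q'$ in some direction of $S$, and that $Q'$ is above $Q$ in another. Suppose also that, for every nonempty $S'\subsetneq S$,
\[
\sup_{\mu\in\cR(Q,S')}\|Z_Q\|_{L_{8p}(\mu)}\le K,\qquad\sup_{\mu\in\cR(Q',S')}\|Z_{Q'}\|_{L_{8p}(\mu)}\le K .
\]
Then $\|\min(|Z_Q|,|Z_{Q'}|)\|_{L_p(\nu)}\le CK$ for every $\nu\in\cR(B,S)$.
\end{lemma}

\begin{proof}
We may assume that $K=1$. Let $S_1$ be the set of $l\in S$ in which $Q'$ is not above $Q$, and $S_2$ the set of $l\in S$ in which $Q$ is not above $Q'$. Both are nonempty proper subsets of $S$, and their union is $S$. Fix $t>0$ and $\nu\in\cR(B,S)$.

We first build a function that detects large values of $Z_Q$. Take $P$ and $J$ as in Lemma~\ref{kernels}, with $I=S\setminus S_1$ and $N_l=v_l(Q)$, and put $U=|Z_Q|^{8p}*P$. By rotation invariance, $\int U\,d\mu\le1$ for all $\mu\in\cR(Q,S_1)$. Lemma~\ref{majorant} gives a polynomial $G$ with spectrum in $\Sigma(Q,S_1)$ such that $\hat G(0)=2$ and $\re G>U$. Define
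\[
\psi=\Big(\frac G{G+t}\Big)^{1/4},\qquad\varphi=\psi*J .
\]
The function $\psi$ is a uniform limit of polynomials in $G$. Hence $\psi$ and $\varphi$ have spectrum in $\Sigma(Q,S_1)$, and
\[
\hat\varphi(0)=\hat\psi(0)=\Big(\frac2{2+t}\Big)^{1/4}.
\]
Both functions take their values in the convex sector $\{|\zeta|\le1,\ |\arg\zeta|\le\pi/8\}$, and $\re\psi\ge\frac12$ wherever $U\ge t$. By Lemma~\ref{kernels}(b), the function $h$ is bounded by a constant on a set that carries at least half of the mass of $J$. Together with Lemma~\ref{kernels}(a), this gives a constant $C_1$ such that
\begin{equation}\label{fires}
|Z_Q(z)|^{8p}\ge C_1t\quad\Longrightarrow\quad\re\varphi(z)\ge\tfrac14 .
\end{equation}

Next we remove the low frequencies. For $l\in S_1$ put $\tau_l=8^{-|S_1|}u_l(Q)$, and let $\mathcal V_l$ be convolution with $V_{\tau_l/2}$ in the variable $z_l$. Set
\[
\varphi_+=\prod_{l\in S_1}(\mathrm{id}-\mathcal V_l)\,\varphi .
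\]
Then $|\varphi_+|\le4^d$, and the spectrum of $\varphi_+$ satisfies
\begin{equation}\label{spec}
\alpha_l>\tau_l/2\quad(l\in S_1),\qquad|\alpha_l|\le v_l(Q)/8\quad(l\in S\setminus S_1).
\end{equation}
The difference $\varphi-\varphi_+$ is a linear combination, with coefficients of total modulus at most $4^d$, of functions $\chi$ obtained by convolving $\varphi$ with Fej\'er kernels in a nonempty set of variables from $S_1$. In each such variable the spectrum of $\chi$ satisfies $\alpha_l<\tau_l$. It therefore misses $O(Q,S_1)$, and so $\chi\in A(\D^d)$. Since $\chi$ takes its values in the sector and $\nu$ is representing,
\[
\int|\chi|\,d\nu\le2\re\int\chi\,d\nu=2\hat\varphi(0).
\]
Consequently $\int|\varphi-\varphi_+|\,d\nu\le Ct^{-1/4}$.

Construct $\varphi'$ and $\varphi'_+$ in the same way from $Q'$ and $S_2$. We claim that the spectrum of $\varphi_+\varphi'_+$ lies in $O(B,S)$. For $l\in S_1$ we have $\tau_l/2\ge4\cdot8^{-|S|}u_l(Q)$. If $l\in S_1\cap S_2$, the frequencies of $\varphi'_+$ in direction $l$ are positive. If $l\in S_1\setminus S_2$, then $Q$ is above $Q'$ in direction $l$, and by \eqref{spec} for $\varphi_+'$ these frequencies are at least
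\[
-v_l(Q')/8\ge-u_l(Q)/\rho\ge-8^{-|S|}u_l(Q).
\]
In both cases the frequencies of the product are at least $8^{-|S|}u_l(B)$. The directions in $S_2$ are symmetric, and the claim follows.

Thus $\int\varphi_+\varphi_+'\,d\nu=0$, and so $|\int\varphi\varphi'\,d\nu|\le Ct^{-1/4}$. On the other hand, $\re(\varphi\varphi')\ge|\varphi||\varphi'|/\sqrt2$ everywhere. By \eqref{fires},
\[
\nu\big(\min(|Z_Q|,|Z_{Q'}|)^{8p}\ge C_1t\big)\le Ct^{-1/4}.
\]
So the distribution function of the minimum is at most $Cx^{-2p}$, and its $p$-th moment is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
We prove the following by induction on $\sigma=1,\dots,d$. For every $p$ there are $p',\rho,C$ such that \eqref{hyp} implies
\begin{equation}\label{claim}
\|Z_B\|_{L_p(\nu)}\le Cw(B)^{1/q}\qquad\text{for all }B,\ |S|=\sigma,\ \nu\in\cR(B,S).
\end{equation}
By \eqref{classes}, the case $\sigma=d$ is the theorem.

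Put $\delta=2/q-1\in(0,1]$. We may assume that $p=2r$ with an integer $r\ge d/\delta$. Choose $p'\ge2r$ and $\rho\ge\max(8^d,16r)$ so large that \eqref{claim} holds with exponent $16r$ for all smaller values of $\sigma$. Fix the block system and the set $S$, and let $M$ be the least constant in \eqref{claim}. It is finite, because there are finitely many boxes and \eqref{hyp} forces $Z_s=0$ when $w_s=0$.

Let $k\ge2$ be an integer to be chosen later; we may assume that $M\ge k$. Fix a box $B$, normalized by homogeneity so that $w(B)=1$, and fix $\nu\in\cR(B,S)$. For the rest of the proof $\|\cdot\|$ is the norm of $L_{2r}(\nu)$. By \eqref{classes}, $\|Z_{B'}\|\le Mw(B')^{1/q}$ for all boxes $B'\subseteq B$.

\smallskip
\emph{The grid.} In each direction $l\in S$, cut $B$ into at most $4k$ consecutive slabs, each of which either consists of a single index in that direction or has weight at most $1/k$. To do this, first isolate the indices of weight greater than $1/(2k)$, and then group the others greedily. The intersections of slabs, one from each direction of $S$, will be called \emph{cells}. They carry the product order.

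A box contained in a slab is either thin or has weight at most $1/k$. Since $M\ge k$, in both cases
\begin{equation}\label{slab}
\|Z_{B'}\|\le Mk^{-1/q},\qquad\|Z_{B'}\|^2\le M^2k^{-\delta}w(B').
\end{equation}
Hence the square function $\Theta=(\sum_Q|Z_Q|^2)^{1/2}$, taken over the cells, satisfies
\[
\|\Theta\|\le Mk^{-\delta/2}.
\]

Let $W$ be the maximum of $|Z_{B'}|$ over all boxes $B'$ that are unions of cells. We estimate it as in the Rademacher--Menshov inequality. Each such box is a disjoint union of dyadic boxes of cells, with at most $2^d$ of each shape, and there are at most $(C\log k)^d$ shapes. Dyadic boxes of one shape are disjoint, so the maximum over them has norm at most $M(\sum w(B')^{2r/q})^{1/(2r)}\le M$. Thus
\[
\|W\|\le(C\log k)^dM .
\]

Finally, let $Y$ be the maximum of $\min(|Z_Q|,|Z_{Q'}|)$ over all pairs of incomparable cells. We put $Y=0$ if there is no such pair, as happens for $\sigma=1$. The induction hypothesis and Lemma~\ref{exclusion} give
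\[
\|Y\|\le C_k,
\]
where $C_k$ denotes a constant that may also depend on $k$, but not on $M$.

\smallskip
\emph{Telescoping.} Order the cells lexicographically, and let $R_Q$ be the sum of $Z_{Q'}$ over the cells $Q'$ that precede $Q$. Write
\[
R_Q=X_Q+T_Q+D_Q ,
\]
where the three terms collect the following cells:
\begin{itemize}
\item $X_Q$: those that are strictly below $Q$ in all directions of $S$;
\item $T_Q$: the remaining cells that are smaller than $Q$ in the product order;
\item $D_Q$: the preceding cells that are incomparable with $Q$.
\end{itemize}
The cells in $X_Q$ form one box, and those in $R_Q$ form at most $d$ boxes. Those in $T_Q$ form at most $2^d$ boxes, each contained in a slab. Thus $|Z_Q|,|R_Q|,|X_Q|,|T_Q|\le CW$. Taylor's formula gives
\begin{multline*}
|R_Q+Z_Q|^{2r}-|R_Q|^{2r}\\
\le2r\re\big(Z_QX_Q^{r-1}\overline{X_Q}^{\,r}\big)+C|Z_Q|\big(|Z_Q|+|T_Q|+|D_Q|\big)W^{2r-2}.
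\end{multline*}
In each direction $l\in S$ the frequencies of $Z_QX_Q^{r-1}\overline{X_Q}^{\,r}$ are at least $(1-8r/\rho)u_l(Q)\ge u_l(B)/2$. So this function has $\nu$-integral zero. Summing over the cells, we obtain
\begin{equation}\label{tele}
\|Z_B\|^{2r}\le C\int W^{2r-2}\Big(\Theta^2+\sum_Q|Z_Q||T_Q|+\sum_Q|Z_Q||D_Q|\Big)\,d\nu .
\end{equation}

By the definition of $Y$ we have $\sum_Q|Z_Q||D_Q|\le C_kYW$. At a given point, the cells with $|Z_Q|>Y$ are pairwise comparable, so there are at most $4dk$ of them. With $T^*=\max_Q|T_Q|$, this gives
\[
\sum_Q|Z_Q||T_Q|\le C_kYW+\sqrt{4dk}\;\Theta\,T^* .
\]
By \eqref{slab} and the choice of $r$,
\[
\|T^*\|\le(4k)^{d/(2r)}\,2^dMk^{-1/q}\le CMk^{-1/2}.
\]
H\"older's inequality in \eqref{tele} now yields
\[
\|Z_B\|^{2r}\le C(\log k)^{2dr}k^{-\delta/2}M^{2r}+C_kM^{2r-1},
\]
with $C$ independent of $k$. Choose $k$ so that the first coefficient is at most $\frac12$, and take the supremum over $B$ and $\nu$. It follows that $M\le2C_k$.
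\end{proof}

\begin{remark}\label{strip}
Condition \eqref{hyp} cannot be replaced by a bound on the individual blocks. Let $Z=\sum_{j=1}^nz_1^{N-2^j}z_2^{2^j}$ with $N=2^{n+1}$. The Haar measure of the diagonal of $\T^2$ is representing, and $|Z|=n$ on the diagonal. Here all the terms lie at a single scale of the first variable.
\end{remark}

\section{Lacunary series}

We call $E\subseteq\N$ \emph{lacunary} if $\sup_j\card(E\cap[2^j,2^{j+1}))<\infty$. For products of such sets the thin boxes are series in fewer variables, and the obstruction of Remark~\ref{strip} disappears.

\begin{theorem}\label{lacunary}
Let $\Lambda=E_1\times\dots\times E_d$ be a product of lacunary sets, and let $1\le q<2$.
\begin{enumerate}
\item[(i)] For each $p<\infty$ and every finitely supported family $a$ on $\Lambda$,
\[
\Big\|\sum_{\alpha\in\Lambda}a_\alpha z^\alpha\Big\|_{\cR,p}\le C\|a\|_q .
\]
\item[(ii)] For every $a\in\ell_q(\Lambda)$ there is $f\in A(\D^d)$ with $\hat f|_\Lambda=a$ and $\|f\|_\infty\le C\|a\|_q$.
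\end{enumerate}
The constants may depend on $\Lambda$. In particular, the restriction to $\Lambda$ of any $\lambda\in\fM_d$ lies in $\ell_{2+\varepsilon}$ for all $\varepsilon>0$.
\end{theorem}

We will repeatedly use the following standard estimate. If $G\in A(\D^d)$, $\re G\ge0$ and $G(0)$ is real, then
\begin{equation}\label{cutoff}
\Big\|1-\frac1{1+G}\Big\|_2^2\le\re\int\frac G{1+G}\,dm=\frac{G(0)}{1+G(0)}\le G(0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lacunary}]
(i) We use induction on $d$, the case of no variables being trivial. Let $p'$ and $\rho$ be given by Theorem~\ref{thin}. Each $E_l$ is a finite union of sequences of ratio at least $\rho$, so we may assume that it is one such sequence. Take the terms $a_\alpha z^\alpha$ as blocks, with weights $|a_\alpha|^q$. For a thin box, $|Z_B|$ is the modulus of a lacunary series in $d-1$ variables. Since marginals of representing measures are representing, the induction hypothesis gives \eqref{hyp} up to a constant factor. Theorem~\ref{thin} applies.

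(ii) Fix $\varepsilon>0$. Let $\Gamma\subseteq\Lambda$ have $n$ elements, and let $Z=\sum_{\alpha\in\Gamma}a_\alpha z^\alpha$ with $\|a\|_2=1$. Take $p\ge\max(1,1/\varepsilon)$. By (i), used with an exponent close to $2$, we have $\|Z\|_{\cR,p}\le K$ with $K=Cn^\varepsilon$. Put $T=K(8n)^{1/p}$. Lemma~\ref{majorant} gives an analytic polynomial $G$ with
\[
\re G>|Z/T|^p,\qquad G(0)=\frac1{4n}.
\]
Then $f=Z/(1+G)$ satisfies $\|f\|_\infty\le T$. By \eqref{cutoff},
\[
\|f-Z\|_2\le\|Z\|_\infty\,G(0)^{1/2}\le\tfrac12 .
\]
Iterating in $\ell_2(\Gamma)$, we find $f\in A(\D^d)$ with $\hat f|_\Gamma=a$ and $\|f\|_\infty\le Cn^{2\varepsilon}$.

Now let $a$ be supported by $n$ points of $\Lambda$. Apply the preceding step to the smallest product set $\Gamma=\Gamma_1\times\dots\times\Gamma_d$ that contains them; it has at most $n^d$ elements. Lacunary sets are Sidon sets \cite[Section~5.7]{Ru62}. Hence there are measures $\mu_l$ on $\T$, of norm bounded independently of $\Gamma$, with $\hat\mu_l=1$ on $\Gamma_l$ and $\hat\mu_l=0$ on $E_l\setminus\Gamma_l$. Convolving with $\mu_1\otimes\dots\otimes\mu_d$, we obtain $f\in A(\D^d)$ with
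\[
\hat f|_\Lambda=a,\qquad\|f\|_\infty\le Cn^{2d\varepsilon}\|a\|_2 .
\]

Finally, split a general $a\in\ell_q$ into pieces $a^{(j)}$, $j\ge0$, that contain the entries with rank in $[2^j,2^{j+1})$ in the decreasing rearrangement. Then $\|a^{(j)}\|_2\le2^{j(1/2-1/q)}\|a\|_q$. If $2d\varepsilon<1/q-1/2$, the sum of the corresponding functions converges uniformly. This proves (ii), and the last assertion follows by duality.
\end{proof}

\section{The tridisc}

We now turn to arbitrary multipliers. As before, $(\lambda_n^*)$ denotes the decreasing rearrangement of $(|\lambda_\alpha|)$.

\begin{theorem}\label{tridisc}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that each $\lambda\in\fM_3$ satisfies
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{\alpha\in[0,N]^3}|\lambda_\alpha|^2\le C_\varepsilon(\log N)^\varepsilon\|\lambda\|_{\fM}^2$ for all $N\ge2$;
\item[(ii)] $\lambda_n^*\le C_\varepsilon\,n^{-\frac12+\varepsilon}\|\lambda\|_{\fM}$ for all $n\ge1$.
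\end{enumerate}
In particular, $\ell_2\subseteq\fM_3\subseteq\bigcap_{\varepsilon>0}\ell_{2+\varepsilon}$.
\end{theorem}

The proof rests on an approximation result. We write $(x,y,z)$ for the points of $\T^3$. For a polynomial $Z$ and $s=(j,k)$, let $Z_s$ be the part of $Z$ whose frequencies in $y$ and $z$ lie in $[2^j,2^{j+1})$ and $[2^k,2^{k+1})$, respectively.

\begin{proposition}\label{approx}
Let $p\ge4$ be an even integer and let $\eta>0$. There is $C=C(p,\eta)$ with the following property. If $n\ge2$ and $Z$ has spectrum in $[1,2^n)^3$ and satisfies $\sum_s\|Z_s\|_p^2\le1$, then there is $f\in A(\D^3)$ with
\[
\|f\|_\infty\le Cn^{30/p},\qquad\|f-Z\|_2\le\eta .
\]
\end{proposition}

The variable $x$ is used twice in the proof. Outer functions in $x$ first make the thin boxes in $(y,z)$ bounded. Theorem~\ref{thin} then gives cut-offs that are holomorphic in $(y,z)$, and these are applied by a stopping procedure in $x$.

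\begin{proof}
Define $q<2$ by $1/q=1/2+1/p$. Let $\rho$ be the ratio given by Theorem~\ref{thin} for two variables and the exponents $q,p$. Fix an integer $h\ge4$ with $2^h\ge\rho$. By splitting $Z$ into $h^2$ parts and decreasing $\eta$, we may assume that $j$ and $k$ each run through one residue class modulo $h$ in $\{0,\dots,n-1\}$. Boxes refer to this index set, so the thin boxes are the segments of rows and columns. Put
\[
w_s=\|Z_s\|_p^2+n^{-2}.
\]
The total weight is at most $2$.

\smallskip
\emph{Step 1: rows and columns.} Let $\tau=C_1n^{1/p}$, with $C_1$ to be chosen. Going through the indices in lexicographic order, we construct smooth functions $Y_s=Z_s\Phi_s$ such that
\begin{itemize}
\item $|\Phi_s|\le1$, and $\Phi_s$ has no negative frequencies in $x$;
\item $\Phi_s$ has degree at most $2^{j-3}$ in $y$ and at most $2^{k-3}$ in $z$.
\end{itemize}
The frequencies of $Y_s$ are then at least $1$ in $x$, and lie in $[2^{j-1},2^{j+2}]\times[2^{k-1},2^{k+2}]$ in $(y,z)$. If $B$ is a segment on which the $Y_s$ have been defined, the Littlewood--Paley inequality \cite[Chapter~XV]{Zy} in the direction of $B$ gives
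\begin{equation}\label{LP}
\|Y_B\|_p\le C\Big(\sum_{s\in B}\|Y_s\|_p^2\Big)^{1/2}\le Cw(B)^{1/2}.
\end{equation}

Suppose that $s=(j,k)$ is the next index. Let $\mathcal B_s$ be the family of the at most $2n$ segments that lie in the row or the column of $s$ and end immediately before $s$. Put
\[
H_s=\Big|\frac{Z_s}{\tau w_s^{1/2}}\Big|^p+\sum_{B\in\mathcal B_s}\Big|\frac{Y_B}{\tau w(B)^{1/2}}\Big|^p,\qquad U_s=H_s*(P_{2^j}\otimes P_{2^k}),
\]
where the convolution is in $(y,z)$. Let $g_s$ be the smooth function that extends holomorphically in $x$, has real part $U_s$, and is real at $x=0$. Define
\[
\Phi_s=\frac1{1+g_s}*(J_{2^j}\otimes J_{2^k}).
\]
This function has the required properties. By Lemma~\ref{kernels}(a) and (c),
\[
|\Phi_s|\le\frac C{1+H_s}.
\]
Since $a\le1+a^p$ and $ab^{p-1}\le a^p+b^p$ for $a,b\ge0$, it follows that
\begin{equation}\label{increment}
|Y_s|\le C\tau w_s^{1/2},\qquad|Y_s|\le C\tau w_s^{1/2}\,\Big|\frac{Y_B}{\tau w(B)^{1/2}}\Big|^{1-p}\quad(B\in\mathcal B_s).
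\end{equation}

Fix a segment $B$ and a point of $\T^3$, and add up the $Y_s$, $s\in B$, in their natural order. Consider the last partial sum, possibly the empty one, of modulus at most $\tau n^{1/p}w(B)^{1/2}$. By \eqref{increment}, the next term has modulus at most $C\tau w(B)^{1/2}$, and each later term has modulus at most $C\tau n^{1/p-1}w(B)^{1/2}$. There are at most $n$ terms, and $w(B)\ge n^{-2}$. Therefore
\begin{equation}\label{rows}
\|Y_B\|_\infty\le C\tau n^{1/p}w(B)^{1/2}\le CC_1\,n^{4/p}\,w(B)^{1/q}.
\end{equation}

It remains to compare $Y=\sum_sY_s$ with $Z$. Applying \eqref{cutoff} in the variable $x$, and then \eqref{LP}, we get
\[
\|1-\Phi_s\|_2^2\le\int H_s\,dm\le Cn\tau^{-p}=CC_1^{-p}.
\]
Hence $\|Z_s-Y_s\|_2\le\|Z_s\|_4\|1-\Phi_s\|_4\le CC_1^{-p/4}w_s^{1/2}$. These differences have disjoint spectra. So we can fix $C_1=C_1(p,\eta)$ such that
\[
\|Z-Y\|_2\le\eta/2 .
\]

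\smallskip
\emph{Step 2: cut-offs in two variables.} For $0\le i\le n$ let $S_i=V_{2^i}*Y$, where the convolution is in $x$. Since $V_{2^n}*Z=Z$, we have $\|S_n-Z\|_2\le\eta/2$. Convolution with $V_{2^i}$ multiplies the bound \eqref{rows} by at most $3$. For each fixed $x$ we may therefore apply Theorem~\ref{thin} in the variables $(y,z)$. This gives
\begin{equation}\label{lumer}
\|S_i(x,\cdot,\cdot)\|_{\cR,p}\le K=Cn^{4/p}\qquad(x\in\T,\ 0\le i\le n).
\end{equation}

Put $T=C_2Kn^{24/p}$, with $C_2$ to be chosen, and let $U_i=|S_i/T|^p*P_{2^i}$, again in the variable $x$. Divide $\T$ into arcs of length at most $2^{-i}$. By Lemma~\ref{kernels}(b), on each arc the function $U_i(x,\cdot,\cdot)$ is bounded by a constant times its value at one fixed point of the arc. Thus \eqref{lumer} and Lemma~\ref{majorant} give a function $G_i$ that is constant in $x$ on each arc and is an analytic polynomial in $(y,z)$, with
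\[
\re G_i>U_i,\qquad G_i(x,0,0)=C(K/T)^p .
\]
Using the principal square root, define
\[
\Psi_i=\frac1{1+\sqrt{G_i}}*J_{2^i}.
\]
This is a trigonometric polynomial of degree at most $2^{i-3}$ in $x$, with coefficients in $A(\D^2)$. It satisfies
\begin{gather}
|\Psi_i|\le C|S_i/T|^{-p/2},\label{psi1}\\
|1-\Psi_i|\le\sqrt2\,(1-|\Psi_i|),\label{psi2}\\
\|1-\Psi_i\|_4\le C(K/T)^{p/8}.\label{psi3}
\end{gather}
Indeed, $|1+\sqrt{G_i}|\ge(1+U_i)^{1/2}$, so \eqref{psi1} follows from Lemma~\ref{kernels}. If $|\arg\zeta|\le\pi/4$, then $|1+\zeta|\ge1+|\zeta|/\sqrt2$. Hence $1/(1+\zeta)$ satisfies the inequality in \eqref{psi2}, and this inequality defines a convex set. Finally, \eqref{cutoff} applied to $\sqrt{G_i}$ in the variables $(y,z)$ gives $\|1-\Psi_i\|_2^2\le C(K/T)^{p/2}$, which implies \eqref{psi3}.

\smallskip
\emph{Step 3: stopping in the first variable.} Put $\chi_i=\Psi_0\Psi_1\cdots\Psi_i$ and $S_{-1}=0$, and define
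\[
f=\sum_{i=0}^n(S_i-S_{i-1})\chi_i=S_n\chi_n+\sum_{i=0}^{n-1}S_i(\chi_i-\chi_{i+1}).
\]
In the variable $x$, the frequencies of $S_i-S_{i-1}$ exceed $2^{i-1}$, while $\chi_i$ has degree less than $2^{i-2}$. The first expression therefore shows that $f\in A(\D^3)$.

We bound $f$ through the second expression. By \eqref{psi2},
\[
|\chi_i-\chi_{i+1}|\le\sqrt2\,(|\chi_i|-|\chi_{i+1}|).
\]
So, at any point, the terms with $|S_i|\le Tn^{2/p}$ contribute at most $3Tn^{2/p}$ in total. By \eqref{psi1}, each of the other terms has modulus at most
\[
2|S_i||\Psi_i|\le CT|S_i/T|^{1-p/2}\le CTn^{2/p-1}.
\]
Hence $\|f\|_\infty\le CTn^{2/p}\le CC_2\,n^{30/p}$.

Since the Haar measure is representing, \eqref{lumer} gives $\|S_i\|_4\le K\le Cn$. With \eqref{psi3} we obtain
\[
\|f-S_n\|_2\le\sum_{i=0}^n\|S_i-S_{i-1}\|_4\,\|1-\chi_i\|_4\le Cn^2K(K/T)^{p/8}\le CC_2^{-p/8}.
\]
For large $C_2$ this is at most $\eta/2$, and the proof is complete.
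\end{proof}

For part (ii) of the theorem we have to compress the frequencies. The following lemma is a version of the classical bound for the weights of a threshold function \cite{Mu71}.

\begin{lemma}\label{weights}
For any positive integers $b_1,\dots,b_n$ there are integers $1\le b_1',\dots,b_n'\le n!$ such that $\sum\gamma_ib_i$ and $\sum\gamma_ib_i'$ have the same sign for every $\gamma\in\{-1,0,1\}^n$.
\end{lemma}

\begin{proof}
For each $\gamma$ impose on $t\in\mathbb R^n$ the condition $\sum\gamma_it_i\ge1$, $=0$ or $\le-1$, according to the sign of $\sum\gamma_ib_i$. The resulting polyhedron contains $b$ and lies in $[1,\infty)^n$, so it has a vertex. By Cramer's rule, the coordinates of this vertex are quotients of determinants with entries in $\{-1,0,1\}$ and with a common denominator. Multiply by the modulus of that denominator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tridisc}]
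The product of the three backward shifts has norm at most $8$ on $H_\infty(\D^3)$. Translating $\lambda$ by $(1,1,1)$, we may therefore assume that it is supported in $\N^3$. Fix an even integer $p\ge4$, which will be taken large.

Let $a\ge0$ be supported in $[1,2^n)^3$, with $\|a\|_2=1$. Let $\omega_\alpha$ be independent and uniformly distributed on $\T$. From now on $z$ denotes a point of $\T^3$. Put $Z_\omega=\sum\omega_\alpha a_\alpha z^\alpha$. Khintchine's inequality gives
\[
\E\sum_s\|(Z_\omega)_s\|_p^2\le C_p .
\]
So this sum is at most $2C_p$ on a compact set $\Omega$ of probability at least $\frac12$. For each $\omega\in\Omega$, Proposition~\ref{approx} provides a function of norm at most $Cn^{30/p}$ within $L_2$-distance $\frac14$ of $Z_\omega$. By compactness, finitely many of these functions approximate all $Z_\omega$, $\omega\in\Omega$, within $\frac12$. Setting $f_\omega=0$ off $\Omega$, we obtain a Borel map $\omega\mapsto f_\omega\in A(\D^3)$, with finitely many values, such that
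\begin{equation}\label{random}
\|f_\omega\|_\infty\le Cn^{30/p},\qquad\re\E\sum_\alpha a_\alpha\overline{\omega_\alpha}\,\hat f_\omega(\alpha)\ge\tfrac14 .
\end{equation}

(i) Take $a$ proportional to $|\lambda|$ on $[1,2^n)^3$. Then \eqref{random} gives
\[
\Big(\sum_{\alpha\in[1,2^n)^3}|\lambda_\alpha|^2\Big)^{1/2}\le4\,\E\sum_\alpha|\lambda_\alpha\hat f_\omega(\alpha)|\le Cn^{30/p}\|\lambda\|_{\fM},
\]
and $p$ is arbitrary.

(ii) Let $\Gamma\subseteq\N^3$ have $n\ge2$ elements. Applying Lemma~\ref{weights} in each coordinate, we get a map $\alpha\mapsto\alpha'$ from $\Gamma$ into $[1,2^{n^2})^3$. It is injective, because the signs of differences are preserved, and
\begin{equation}\label{signs}
\sum_{\alpha\in\Gamma}\gamma_\alpha\alpha\in\N_0^3\iff\sum_{\alpha\in\Gamma}\gamma_\alpha\alpha'\in\N_0^3\qquad\text{for all }\gamma\in\{-1,0,1\}^\Gamma .
\end{equation}
Apply \eqref{random}, with $n^2$ in place of $n$, to the family that equals $n^{-1/2}$ on the image of $\Gamma$. We index the random variables by $\Gamma$. For $\xi\in\T^\Gamma$ put
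\[
F(\xi)=\E\int_{\T^3}f_\omega(z)\prod_{\alpha\in\Gamma}\Big(1+\re\big(\xi_\alpha\,\overline{\omega_\alpha z^{\alpha'}}\big)\Big)\,dm(z).
\]
The product is nonnegative and has expectation $1$ for each $z$. Hence $\|F\|_\infty\le Cn^{60/p}$. Expanding the product, we find
\[
F(\xi)=\sum_{\gamma\in\{-1,0,1\}^\Gamma}c_\gamma\xi^\gamma,\qquad c_\gamma=2^{-\sum|\gamma_\alpha|}\;\E\Big[\overline{\omega^\gamma}\,\hat f_\omega\Big(\sum\gamma_\alpha\alpha'\Big)\Big].
\]
By \eqref{signs}, $c_\gamma=0$ unless $\sum\gamma_\alpha\alpha\in\N_0^3$. Therefore
\[
g_\omega(z)=F\big((\omega_\alpha z^\alpha)_{\alpha\in\Gamma}\big)
\]
is an analytic polynomial, and $\|g_\omega\|_\infty\le Cn^{60/p}$. If $e_\alpha$ denotes the unit vector at $\alpha$, then $\E[\overline{\omega_\alpha}\,\hat g_\omega(\alpha)]=c_{e_\alpha}$. So \eqref{random} gives
\[
\E\sum_{\alpha\in\Gamma}|\hat g_\omega(\alpha)|\ge\re\sum_{\alpha\in\Gamma}c_{e_\alpha}\ge\frac{\sqrt n}8 .
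\]
Consequently
\[
\min_{\alpha\in\Gamma}|\lambda_\alpha|\le Cn^{-\frac12+\frac{60}p}\|\lambda\|_{\fM}
\]
for every set $\Gamma$ with $n$ elements. Since $p$ is arbitrary, this proves (ii).
\end{proof}

\begin{remark}
Through Bohr's correspondence, Theorem~\ref{tridisc} is a statement about bounded Dirichlet series supported by the integers composed of three given primes. If $\sum|a_kb_k|<\infty$ for all such series $\sum a_kk^{-s}$, then the restriction of $(b_k)$ to these integers lies in $\ell_{2+\varepsilon}$ for all $\varepsilon>0$.
\end{remark}

\begin{remark}\label{open}
Two questions remain. The first is whether $\fM_3=\ell_2$. The proof of Theorem~\ref{thin} needs $q<2$ to gain the factor $k^{-\delta/2}$, and the proof of Proposition~\ref{approx} loses further small powers of $n$. The second is whether \eqref{main} holds for $d\ge4$. Theorem~\ref{thin} and Steps 2 and 3 above work in every dimension. What is missing is Step~1, which uses that the thin boxes in two variables are linearly ordered. In three or more variables they are not, and we do not know how to bound all of them at the same time.
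\end{remark}

\end{document}
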